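\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\dL}{d_{\mathrm L}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\sN}{\mathsf N}

\title{A distribution-free hydrodynamic limit for Brownian particles and a Newtonian barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barnes proved that $n$ Brownian particles reflecting from a massive barrier converge, on bounded time intervals and under a moment condition, to the solution of a free boundary problem. We find the rate of convergence uniformly over all times and all initial laws. It depends on the sign of the initial velocity $v$ of the barrier. For $v\le0$ the empirical distribution function obeys a Dvoretzky--Kiefer--Wolfowitz inequality with absolute constants. For $v>0$ this is false, and the worst-case error is $n^{-1/6+o(1)}$. For each fixed initial law the rate is $n^{-1/2}$, whatever $v$ is and with no moment assumption, and the velocity of the barrier satisfies a functional central limit theorem on $[0,\infty]$.
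\end{abstract}

\section{Introduction}

\subsection{The model}
Fix an impulse constant $K>0$ and an initial velocity $v\in\mathbb R$. Let $B_1,\dots,B_n$ be independent standard Brownian motions, and let $\xi_1,\dots,\xi_n\ge0$ be initial positions independent of them. The particles $X_i$ and the barrier $Y$ of \cite{Ba} satisfy
\begin{equation}\label{sys}
X_i(t)=\xi_i+B_i(t)+L_i(t)\ge Y(t),\qquad Y'(t)=V(t)=v-\frac Kn\sum_{i=1}^nL_i(t),\qquad Y(0)=0.
\end{equation}
Here the local time $L_i$ is continuous and nondecreasing, starts from $0$, and grows only when $X_i=Y$. Every collision pushes the barrier downward. If $v>0$, the barrier first advances into the particles, and they turn it around.

The empirical measure is $\pi^n_t=\frac1n\sum_i\delta_{X_i(t)}$. We say that the initial positions have \emph{mean law} $\mu$ if they are independent and $\frac1n\sum_i\mathrm{Law}(\xi_i)=\mu$. This covers i.i.d.\ samples from $\mu$, and deterministic configurations with empirical measure $\mu$.

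\subsection{The free boundary problem}
For a probability measure $\pi_0$ on $[0,\infty)$, consider
\begin{equation}\label{fbp}
\begin{gathered}
\partial_tp=\tfrac12\partial_x^2p\quad(x>y(t)),\qquad \partial_xp=-2y'(t)p\quad(x=y(t)),\\
y''(t)=-\tfrac K2p(t,y(t)),\qquad y(0)=0,\quad y'(0)=v.
\end{gathered}
\end{equation}
A \emph{classical solution} has $y\in C^1[0,\infty)\cap C^2(0,\infty)$ and $p\in C^{1,2}(\{t>0,\,x\ge y(t)\})$. We also require that $p_t=p(t,x)\,dx$ be a probability measure on $[y(t),\infty)$ tending weakly to $p_0:=\pi_0$ as $t\downarrow0$.

The main theorem of \cite{Ba} states that $(\pi^n,Y)\to(p,y)$ uniformly on each $[0,T]$, in the Wasserstein distance $\mathcal W_q$. It assumes convergence of the initial data in $\mathcal W_q$ and a finite moment of $\pi_0$ of order greater than $q$. It gives no rate.

\subsection{Main results}
\begin{theorem}\label{T:fbp}
For every $\pi_0$, problem \eqref{fbp} has exactly one classical solution. The velocity $y'$ decreases to a finite limit $y'(\infty)<0$.
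\end{theorem}

Write $\dK$ and $\dL$ for the Kolmogorov and L\'evy distances. Let
\[
\mathrm{Err}_n=\sup\ \E\,\dK(\pi^n_t,p_t),
\]
the supremum being over all $t\ge0$, all $\pi_0$, and all initial positions with mean law $\pi_0$.

\begin{theorem}[Distribution-free hydrodynamic limit]\label{T:main}\
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that, for all $v\le0$, $K>0$, $n$, $\pi_0$ and initial positions with mean law $\pi_0$,
\[
\P\big(\dK(\pi^n_t,p_t)>r\big)\le Ce^{-nr^2/C}\qquad\text{for all }t\ge0,\ r>0.
\]
\item[(b)] If $v>0$, there are $c,C>0$, depending only on $v/\sqrt K$, such that for $n\ge C$
\[
c\,n^{-1/6}\le\mathrm{Err}_n\le n^{-1/6}\exp\big(C(\log n)^{2/3}\big).
\]
The lower bound is attained with i.i.d.\ initial positions.
\end{enumerate}
\end{theorem}

We do not determine the subpolynomial factor in (b). The slow rate requires initial laws that change with $n$, as the next result shows.

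\begin{theorem}[Fixed initial law]\label{T:fixed}
Let $d$ be $\dK$ or $\dL$. For all $K,v,\pi_0$ there is a $C$ such that, for initial positions with any mean law $\mu$, and all $n$, $t\ge0$, $r>0$,
\[
\P\Big(\sup_{s\ge0}|V(s)-y'(s)|+d(\pi^n_t,p_t)>C\,d(\mu,\pi_0)+r\Big)\le Ce^{-nr^2/C}.
\]
\end{theorem}

This contains the theorem of \cite{Ba}, without the extra moment.

\begin{cor}\label{C:W}
Allow the initial positions to be dependent, and suppose $\dL(\pi_0^n,\pi_0)\to0$ in probability. Then $\sup_{t\ge0}|V-y'|$ and $\sup_{t\le T}\dL(\pi^n_t,p_t)$ tend to $0$ in probability, for every $T$. If $q\ge1$ and $\mathcal W_q(\pi^n_0,\pi_0)\to0$ in probability, then so does $\sup_{t\le T}\mathcal W_q(\pi^n_t,p_t)$.
\end{cor}

Let $X_i^y=\xi_i+B_i+L_i^y$ be the Brownian motion reflected above the deterministic curve $y$. For i.i.d.\ initial positions, define
\[
\Delta(t)=\frac1n\sum_iL^y_i(t)-\E L^y_1(t),\qquad (\cK f)(t)=K\int_0^t\P\big(L^y_1(t)>L_1^y(s)\big)f(s)\,ds.
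\]

\begin{theorem}[Propagation of chaos and fluctuations]\label{T:clt}
Let the $\xi_i$ be i.i.d.\ with any law $\pi_0$, and let $q\ge1$. The operator $1+\cK$ is invertible on $C[0,\infty]$, and with $C=C(K,v,\pi_0,q)$,
\[
\Big\|\sup_{t\ge0}|X_i-X_i^y|\Big\|_{L^q}\le\frac C{\sqrt n},\qquad
\Big\|\sup_{t\ge0}\big|V-y'+K(1+\cK)^{-1}\Delta\big|\Big\|_{L^q}\le\frac Cn.
\]
Moreover $\sqrt n\,(V-y')$ converges in law in $C[0,\infty]$ to a centered Gaussian process with positive variance at every $t\in(0,\infty]$.
\end{theorem}

\begin{remark}
The order $n^{-1/2}$ in Theorems \ref{T:main}(a) and \ref{T:fixed} is optimal for every $K,v,\pi_0$. Indeed, the total local times are finite (Lemma \ref{L:total}), so $(X_i(t)-B_i(t))/\sqrt t\to0$. As $t\to\infty$, therefore, $\dK(\pi^n_t,p_t)$ converges in law to the classical Kolmogorov--Smirnov statistic. Also $\limsup_{t\to\infty}\dK(\pi_t^n,p_t)=1$ a.s., by recurrence of the Ornstein--Uhlenbeck process $(e^{-s/2}B_i(e^s))_{i\le n}$. So a supremum over all $t$ cannot be placed inside the probability for the empirical measure.
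\end{remark}

\subsection{Plan of the paper}
Section 2 constructs the system and collects estimates for reflection above a given curve. Subsection 3.1 states the estimates behind Theorem \ref{T:main}, subsection 3.2 proves Theorems \ref{T:main}--\ref{T:clt}, and subsection 3.3 proves the estimates. Section 4 proves Theorem \ref{T:fbp}, using only Section 2.

\subsection{Background}
The case $n=1$ is due to Knight \cite{Kn}, who found the law of the terminal velocity. White \cite{Wh} extended his construction. Barnes \cite{Ba} introduced the $n$-particle system and its treatment by Skorohod maps, on which we build. Banerjee, Budhiraja and Estevez \cite{BBE} study the long-time behavior, at fixed $n$, of a related system with gravity. Fausti and S{\o}jmark \cite{FS} prove a finite-horizon mean-field limit for a reactive moving boundary. They also point out that the boundary in \cite{Ba} is $C^2$ only for $t>0$.

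The closest quantitative results that we know concern other models, on bounded time intervals. Baker, Hambly and Jettkant \cite{BHJ} obtain the order $n^{-1/2}$ when the mean local time drives the position of the boundary, in the subcritical regime; see also Atar \cite{At}. For the supercooled Stefan problem with weak feedback, Blore, Flynn and Hambly \cite{BFH} prove concentration and a central limit theorem with a Volterra equation in the limit. They trap the random boundary between deterministic curves, following Dembo and Tsai \cite{DT}, and we use this device too. Estimates uniform in time usually rest on convexity or a logarithmic Sobolev inequality, as in \cite{LL}. Here there is no equilibrium. The model for Theorem \ref{T:main}(a) is the inequality of \cite{DKW} for independent samples.

The main difficulty is uniformity in $\pi_0$. Distant groups of particles may reach the barrier at arbitrarily late times and amplify its earlier errors. For $v\le0$, we use the Cameron--Martin formula to show that the amplification up to time $S$ is only $\exp(C(\log S)^{2/3})$. The decay of the density at the barrier outweighs it. For $v>0$, a group of mass $1/R$ at the origin has a sampling error that displaces the barrier by about $R^{3/2}n^{-1/2}$ at time $R$. A second group can place mass $R^{-1/2}$ next to the barrier at that time. Taking $R$ of order $n^{1/3}$ explains the exponent $1/6$.

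\subsection*{Notation}
We write $h=Y-y$ and $\bar h(t)=\max_{[0,t]}|h|$. The standard normal distribution function is $\sN$. The constants $c,C>0$ may change from line to line. They are absolute unless a dependence is stated.

\section{The Skorohod map and basic estimates}

A \emph{curve} is an upper semicontinuous $\gamma:[0,\infty)\to[-\infty,\infty)$ with $\gamma(0)=0$. Let $\xi\sim\pi_0$ be independent of a Brownian motion $B$. Reflection above $\gamma$ is given by
\[
L^\gamma(t)=\sup_{s\le t}\big(\gamma(s)-\xi-B(s)\big)^+,\qquad X^\gamma=\xi+B+L^\gamma .
\]
A subscript $i$ means that $(\xi_i,B_i)$ replaces $(\xi,B)$. Put
\begin{gather*}
\Lambda_t(\gamma)=\E L^\gamma(t),\qquad\Lambda^n_t(\gamma)=\frac1n\sum_iL_i^\gamma(t),\qquad\Delta_t(\gamma)=\Lambda^n_t(\gamma)-\Lambda_t(\gamma),\\
F^\gamma(t,x)=\P(X^\gamma(t)\le x),\qquad H(t,x)=\P(\xi+B(t)\le x).
\end{gather*}
As a function of $\gamma|_{[0,t]}$, the variable $L^\gamma(t)$ is nondecreasing, convex, and $1$-Lipschitz in the uniform norm. It is integrable for every $\pi_0$. Picard iteration thus gives unique global solutions of
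\begin{equation}\label{fix}
Y'(t)=v-K\Lambda^n_t(Y),\qquad y'(t)=v-K\Lambda_t(y),\qquad Y(0)=y(0)=0.
\end{equation}
Both are concave, with slope at most $v$. The first equation is \eqref{sys}, with $X_i=X^Y_i$. Section 4 shows that $y$ is the free boundary, that $p_t$ is the law of $X^y(t)$, and that $\ell(t):=\Lambda_t(y)$ satisfies $\ell'(t)=\frac12p(t,y(t))$.

For continuous $\gamma$, let $\tau^\gamma(t)$ be the first time at which $L^\gamma$ takes the value $L^\gamma(t)$. Evaluating the suprema at these times gives, for a continuous curve $f$,
\begin{equation}\label{sub}
f(\tau^\gamma(t))\le L^{\gamma+f}(t)-L^\gamma(t)\le f(\tau^{\gamma+f}(t)).
\end{equation}
If $f$ is nondecreasing, then $\tau^\gamma\le\tau^{\gamma+f}$, because a new record of $(\gamma-\xi-B)^+$ remains one after adding $f$.

Let $\Phi(t)=\int_0^t\phi$ with $\phi$ bounded, $M(t)=-\int_0^t\phi\,dB$, and $\cE=\exp(M-\frac12\langle M\rangle)$. The Cameron--Martin formula and integration by parts give
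\begin{equation}\label{CM}
\Lambda_t(\gamma+\Phi)-\Lambda_t(\gamma)=\E\big[(\cE(t)-1)L^\gamma(t)\big]=\E\int_0^t(\cE-1)\,dL^\gamma .
\end{equation}
Finally, reversing time with $W(u)=B(t-u)-B(t)$ gives a form of Siegmund's duality \cite{Si}:
\begin{equation}\label{dual}
F^\gamma(t,x)=\P\big(x+W(t)\ge\xi,\ \ x+W(u)\ge\gamma(t-u)\text{ for all }u\le t\big).
\end{equation}

\begin{lemma}\label{L:dual}
Let $s>0$, $a\ge0$ and $x=\gamma(s)+a$.
\begin{enumerate}
\item[(a)] If $\gamma_1\le\gamma_2$, then $0\le F^{\gamma_1}(t,\cdot)-F^{\gamma_2}(t,\cdot)\le\sup_{0<u\le t}F^{\gamma_1}(u,\gamma_2(u))$.
\item[(b)] If $\gamma\ge\gamma(s)$ on $[0,s]$, then $F^\gamma(s,x)\le H(s,\gamma(s)+a)-H(s,\gamma(s)-a)$.
\item[(c)] If $\gamma$ has slope at most $b\ge0$, then $F^\gamma(s,x)\le a(s^{-1/2}+2b)$. If $s>1$ and $\beta\ge0$, then also $F^\gamma(s,x)\le a(1+2b)H(s-1,x+\beta)+e^{-\beta^2/2}$.
\end{enumerate}
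\end{lemma}
\begin{proof}
(a) Suppose the event in \eqref{dual} holds for $\gamma_1$ but not for $\gamma_2$. Then $\theta=\inf\{u:x+W(u)<\gamma_2(t-u)\}$ is less than $t$, and $x+W(\theta)\le\gamma_2(t-\theta)$. Apply the strong Markov property at $\theta$.

(b) In \eqref{dual}, replace $\gamma$ by the constant $\gamma(s)\le0$ and use the reflection principle.

(c) The probability that $a+W(u)+bu\ge0$ on $[0,w]$ is
\[
\sN\Big(\frac{bw+a}{\sqrt w}\Big)-e^{-2ab}\,\sN\Big(\frac{bw-a}{\sqrt w}\Big)\le a(w^{-1/2}+2b).
\]
Take $w=s$ for the first bound. For the second, take $w=1$, use the Markov property, and split according to whether $W(1)\le\beta$.
\end{proof}

\begin{lemma}\label{L:conc}
(a) For $n$ independent real random variables, the Kolmogorov distance between their empirical measure and its mean exceeds $r$ with probability at most $Ce^{-cnr^2}$.

(b) Let $U_i\ge0$ be independent nondecreasing processes with $\frac1n\sum_i\P(U_i(\infty)>a)\le\frac mae^{-a/b}$ for all $a>0$. Put
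\[
D(U)=\int_0^\infty\sup_t\Big|\frac1n\sum_i\big(1_{\{U_i(t)>a\}}-\P(U_i(t)>a)\big)\Big|\,da\ \ge\ \sup_t\Big|\frac1n\sum_i\big(U_i(t)-\E U_i(t)\big)\Big|.
\]
Then $\P\big(D(U)>C\sqrt{mb/n}+r\big)\le\exp\big(-nr^2/(16mb+4br)\big)$.
\end{lemma}
\begin{proof}
The sets $\{i:U_i(t)>a\}$ increase with $t$. By symmetrization and Doob's inequality, the integrand has mean at most $\frac4n(\sum_i\P(U_i(\infty)>a))^{1/2}$. Hence $\E D\le C\sqrt{mb/n}$. The same argument bounds the mean in (a) by $4/\sqrt n$, and the bounded differences inequality proves (a).

For (b) we use Yurinskii's method \cite{Yu}. Reveal the $U_i$ one at a time. The martingale increments of $D$ are bounded by $(U_i(\infty)+\E U_i(\infty))/n$. For $k\ge2$, their conditional $k$th absolute moments therefore sum to at most $\frac{k!}2\cdot\frac{8mb}n(\frac{2b}n)^{k-2}$. Bernstein's inequality for martingales finishes the proof.
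\end{proof}

\begin{lemma}\label{L:total}
We have $K\ell(\infty)\le v^++\sqrt{2K}$. For $w\ge\sqrt{2K}$ and any initial positions,
\[
\P\big(K\Lambda^n_\infty(Y)>v^++2w\big)\le e^{-nw^2/2K}.
\]
\end{lemma}
\begin{proof}
After the time $\theta$ at which $K\Lambda^n_\theta(Y)=v^++w$, we have $V\le-w$. So particle $i$ gains at most $\sup_s(B_i(\theta)-B_i(\theta+s)-ws)=E_i/2w$ more local time, where the $E_i$ are independent standard exponentials. Now use $\P(\frac1n\sum E_i>z)\le e^{-nz/4}$, valid for $z\ge4$, with $z=2w^2/K$. The same argument gives $K\ell(\infty)\le v^++w+K/2w$ for every $w>0$.
\end{proof}

\begin{lemma}\label{L:trap}
Let $K=1$. Let $\Phi$ be a continuous curve that is $C^1$ on $[t_0,S]$. Suppose that $|h|\le\Phi$ on $[0,t_0]$, and that
\[
\Lambda_t(y+\Phi)-\Lambda_t(y)+\max_\pm|\Delta_t(y\pm\Phi)|<\Phi'(t)\qquad(t_0\le t\le S).
\]
Then $|h|\le\Phi$ on $[0,S]$, and $|h'|<\Phi'$ on $[t_0,S]$.
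\end{lemma}
\begin{proof}
Suppose $|h|\le\Phi$ on $[0,t]$, with $t\ge t_0$. Then $\Lambda^n_t(Y)$ lies between the two values $\Lambda^n_t(y\pm\Phi)$. By convexity, $\Lambda_t(y)-\Lambda_t(y-\Phi)\le\Lambda_t(y+\Phi)-\Lambda_t(y)$. Hence $|h'(t)|<\Phi'(t)$, and the bound persists beyond $t$.
\end{proof}

\section{The hydrodynamic limit and its rate}

\subsection{Lemmas and propositions}
Multiplying time by $K$ and space by $\sqrt K$ replaces $(K,v)$ by $(1,v/\sqrt K)$ and preserves $\dK$. So $K=1$ in this subsection, in the proof of Theorem \ref{T:main}, and in subsection 3.3. There the initial positions have mean law $\pi_0$. Put
\[
G(t,x)=\E(x-\xi-B(t))^+=\int_{-\infty}^xH(t,z)\,dz .
\]
Note that $G(t,y(t))\le\ell(t)$.

\begin{lemma}\label{L:gauss}
Let $0<\rho\le\frac12$ and $\lambda=\sqrt{\log(1/\rho)}$.
\begin{enumerate}
\item[(a)] If $H(t,x)\le\rho$, then $H_x(t,x)\le C\rho\lambda/\sqrt t$ and $H(t,x+\sqrt t/\lambda)\le C\rho$.
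\item[(b)] If $H(t,x)\ge\rho$, then $H(t,x-\sqrt t/\lambda)\ge c\rho$ and $G(t,x)\ge c\rho\sqrt t/\lambda$.
\item[(c)] If $x\le0$, then $G(t,x)\le C\sqrt t\,H(t,x)$ and $\E[((x-\xi-B(t))^+)^2]\le C\sqrt t\,G(t,x)$.
\end{enumerate}
\end{lemma}

The next two statements say that a receding barrier stays far in the lower tail of the unreflected particles.

\begin{lemma}\label{L:tail}
There is a constant $C_1$ with the following property. Let $\gamma$ be a nonincreasing $C^1$ curve, $u\ge2$, and $b\ge C_1\sqrt{(\log u)/u}$. Suppose that $\gamma'(s)\le-b/8$ whenever $s\in[u/2,u]$ and $G(s,\gamma(s))\ge b$. Then $H(u,\gamma(u))\le Cb\sqrt{(\log u)/u}$.
\end{lemma}

\begin{cor}\label{C:layer}
Let $v\le0$. Then $H(s,y(s))\le C(\log s)/s$ for $s\ge2$. If $\Phi$ is a nondecreasing curve and $\Phi(s)\le\sqrt{s/\log(2+s)}$, then
\[
F^{y-\Phi}\big(s,y(s)+\Phi(s)\big)\le C\,\Phi(s)\,s^{-1/2}(1+s)^{-9/10}.
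\]
\end{cor}

The two stability estimates treat the receding and the advancing barrier.

\begin{prop}\label{P:recede}
There are constants $S_0,C_2$ such that the following holds with $Q(S)=\exp(C_2(\log S)^{2/3})$. Let $v\le0$, $S\ge S_0$ and $0<\e\le Q(S)^{-2}S^{-1/2}$. Then there is a continuous $\phi:[0,S]\to[\e,Q(S)\e]$ whose primitive $\Phi(t)=\int_0^t\phi$ satisfies
\[
\Lambda_t(y+\Phi)-\Lambda_t(y)\le\phi(t)/4\qquad(t\le S).
\]
\end{prop}

\begin{prop}\label{P:advance}
Let $v>0$, and let $t_*$ be the zero of $y'$. Let $n\ge8$, $\Theta=\log n$ and $S\ge1$. Put $\sigma=\inf\{s:\xi+B(s)\le y(s)+1\}$ and $m(t)=\P(\sigma\le t)+1/S$. There is a constant $C_3=C_3(v)$ with the following property. Suppose that $\Theta^{C_3}\e S<1$, and that for all $i$ and $s\le t\le S$,
\begin{equation}\label{good}
|\Delta_t(y)|\le\e,\qquad\tfrac1n\#\{j:\sigma_j\le t\}\le m(t),\qquad|B_i(t)-B_i(s)|\le7\sqrt{\Theta(1+t-s)}.
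\end{equation}
Then $|h(t)|\le\Theta^{C_3}\e t$ for $t\le t_*\wedge S$.
\end{prop}

The last lemma passes from the barrier to the particles.

\begin{lemma}\label{L:close}
Let $0<r<1$ and $T\le r^{-4}$, and let $\Phi\ge0$ be a continuous curve. Suppose that $F^{y-\Phi}(s,y(s)+\Phi(s))\le r$ on $(0,T]$, and that $H(s,y(s))\le r$ on $[T,r^{-4}]$. Let $E$ be the event that $|h|\le\Phi$ on $[0,T]$ and $H(s,Y(s))\le r$ on $[T,r^{-4}]$. Then for every $t\ge0$,
\[
\P\big(E,\ \dK(\pi^n_t,p_t)>C(1+v^+)r\big)\le Ce^{-cnr^2}.
\]
\end{lemma}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
It suffices to prove $\P(\dK(\pi^n_t,p_t)>Cr)\le Ce^{-cnr^2}$ when $r$ is below a small absolute constant and $nr^2\ge1$. Put $T=r^{-11/10}$, and take $S_0$ to be a large power of $2$.

\emph{Times up to $T$.} For each power of two $S\in[S_0,2T]$, apply Proposition \ref{P:recede} with $\e=rS^{3/10}$. This is allowed, since $\e\sqrt S\le2r^{3/25}$. The resulting $\Phi$ satisfies $\Phi(S)\le\sqrt S$. So $L^{y\pm\Phi}(S)$ is at most $\sqrt S+\max_{[0,S]}(-B)$. Its mean is at most $\ell(\infty)+\phi(S)/4\le2$. Therefore
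\[
\P\big(L^{y\pm\Phi}(S)>a\big)\le\min\{2/a,\,Ce^{-a/\sqrt S}\}\le(C/a)e^{-a/b},\qquad b=4\sqrt S\log S .
\]
By Lemma \ref{L:conc}(b), $|\Delta_t(y\pm\Phi)|\le\e/2$ on $[0,S]$, except with probability $2\exp(-cnr^2S^{1/20})$. Lemma \ref{L:trap} then gives $|h'|\le Q(S)\e\le rS^{1/3}$ on $[0,S]$. Summing over $S$, we get, except with probability $Ce^{-cnr^2}$,
\[
|h(s)|\le\Phi_*(s):=Crs(1+s)^{1/3}\qquad(s\le T).
\]
On $[0,T]$ we have $\Phi_*(s)\le\sqrt{s/\log(2+s)}$, since $rT^{5/6}=r^{1/12}$. Corollary \ref{C:layer} gives $F^{y-\Phi_*}(s,y(s)+\Phi_*(s))\le Cr$ there. It also gives $H(s,y(s))\le r$ for $s\ge T$.

\emph{Times in $[T,r^{-4}]$.} Put $\rho=r^{21/20}$. For integers $j\in[T/4,r^{-4}]$, define $x_j$ by $G(j,x_j)=\rho\sqrt j$. For independent $Z_i\ge0$ one has $\P(\sum(\E Z_i-Z_i)\ge z)\le\exp(-z^2/2\sum\E Z_i^2)$ \cite{Ma}. Together with Lemma \ref{L:gauss}(c), this shows that
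\begin{equation}\label{grid}
\frac1n\sum_i(x_j-\xi_i-B_i(j))^+\ge\tfrac12\rho\sqrt j\qquad\text{for all $j$ with }x_j\le0,
\end{equation}
except with probability $r^{-4}e^{-cn\rho}\le e^{-nr^2}$.

Assume \eqref{grid}. Fix $u\in[T,r^{-4}]$, and put $b=2\rho\sqrt u$ and $g(s)=G(s,Y(s))$. Since $\rho u\ge r^{-1/20}$, we have $b\ge C_1\sqrt{(\log u)/u}$. Suppose $s\in[u/2,u]$ and $g(s)\ge b$, and let $j=\lfloor s\rfloor$. On $[j,s]$ we have $g'\le\frac12H_x\le j^{-1/2}\le b/2$. So $g(j)\ge\rho\sqrt j$, which means $x_j\le Y(j)\le0$. Hence
\[
-V(s)\ge\Lambda^n_j(Y)\ge\tfrac12\rho\sqrt j\ge b/8 .
\]
Lemma \ref{L:tail} gives $H(u,Y(u))\le C\rho\sqrt{\log u}\le r$. Now apply Lemma \ref{L:close} with $\Phi_*$, and with $Cr$ in place of $r$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T:main}(b)]
Constants depend on $v$, and $n$ is large. Put
\[
\Theta=\log n,\quad Q=Q(n),\quad S=n^{1/3}Q^{-4},\quad\e=\Theta\sqrt{S/n},\quad\e_1=\Theta^{C_3}\e,\quad r=\Theta/\sqrt S .
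\]
Thus $\e S=\Theta Q^{-6}$. We check the hypotheses of Lemma \ref{L:close} with $T=S$, and show that $\P(E^c)\le C/n$. The lemma then gives $\mathrm{Err}_n\le Cr$, as required.

\emph{The envelope.} Let $\Phi_1(t)=\e_1\min(t,t_*,S)$. Apply \eqref{CM} to $2\Phi_1$. For $t\le S$, the variable $M(t)$ is Gaussian with standard deviation at most $A=2\e_1\sqrt S$. Split according to whether $M(t)\le2\sqrt\Theta A$, and use H\"older's inequality on the complement. This gives
\[
\Lambda_t(y+2\Phi_1)-\Lambda_t(y)\le4\sqrt\Theta A\,\ell(\infty)+CSA/n\le\e_2:=C\e_1\sqrt{S\Theta}.
\]
We have $\e\le\e_2\le Q^{-5}S^{-1/2}$.

If $t_*\ge S$, put $\Phi_2=0$. Otherwise use the Markov property at $t_*$. The curve $y(t_*+\cdot)-y(t_*)$ solves \eqref{fix} with zero initial velocity and with initial law that of $X^y(t_*)-y(t_*)$. Apply Proposition \ref{P:recede} to this restarted problem, with $8\e_2$ in place of $\e$, and halve the resulting function. We get $\Phi_2$, vanishing on $[0,t_*]$, such that on $[t_*,S]$
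\[
4\e_2\le\Phi_2'\le4Q\e_2,\qquad\Lambda_t(y+2\Phi_2)-\Lambda_t(y)\le\Phi_2'(t)/2 .
\]
Let $\Phi=\Phi_1+\Phi_2$. By convexity, $\Lambda_t(y+\Phi)-\Lambda_t(y)\le\e_2/2+\Phi_2'(t)/4$ for $t\le S$.

For $\gamma\in\{y,y\pm\Phi\}$, the variable $L^\gamma(S)$ has bounded mean and is at most $CS+\max_{[0,S]}(-B)$. So Lemma \ref{L:conc}(b) applies with $m=C$ and $b=CS$. It gives $|\Delta_t(\gamma)|\le\e$ on $[0,S]$, except with probability $e^{-c\Theta^2}$. The other two conditions in \eqref{good} fail with probability at most $C/n$. This follows from Lemma \ref{L:conc}(a), and from Gaussian bounds on intervals with integer endpoints. Proposition \ref{P:advance}, followed by Lemma \ref{L:trap} from time $t_*$, now gives $|h|\le\Phi$ on $[0,S]$.

\emph{Mass inside the envelope.} Since $G(s,y(s))\le\ell(\infty)\le C$, Lemma \ref{L:gauss}(b) gives
\begin{equation}\label{Hadv}
H(s,y(s))\le C\sqrt{\Theta/s}\qquad(0<s\le n).
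\end{equation}
In particular, $H(s,y(s))\le r$ on $[S,r^{-4}]$. Next we apply Lemma \ref{L:dual}(a) to the three consecutive pairs in
\[
y-\Phi\ \le\ y-\Phi_2\ \le\ y+\Phi_2\ \le\ y+\Phi .
\]
For the middle pair, note that $\Phi_2(t_*+u)\le4Q^{-4}\sqrt u$. Corollary \ref{C:layer}, applied to the restarted problem, bounds the difference by $CQ\e_2$.

The outer pairs have slopes at most $v+1$ and gap at most $\e_1s$ at time $s$. For $s\le\Theta^3$, the first bound of Lemma \ref{L:dual}(c) gives $C\e_1\Theta^3$. For $\Theta^3\le s\le S$, use the second bound with $\beta=2\sqrt\Theta$. Here $y(s)+\Phi(s)+\beta\le y(s-1)+\sqrt{(s-1)/\Theta}$. So \eqref{Hadv} and Lemma \ref{L:gauss}(a) give the bound $C\e_1s\sqrt{\Theta/s}+n^{-2}$.

Altogether $F^{y-\Phi}-F^{y+\Phi}\le CQ\e_2\le r$ up to time $S$. By Lemma \ref{L:dual}(c), $F^{y+\Phi}$ vanishes on its own curve. Thus $F^{y-\Phi}(s,y(s)+\Phi(s))\le r$ on $(0,S]$.

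\emph{Late times.} Let $j\in[S-1,n]$ be an integer with $H(j,Y(j))\ge r/2$. By Lemma \ref{L:gauss}(b), $H(j,Y(j)-\sqrt{j/\Theta})\ge cr$. By Lemma \ref{L:conc}(a), except with probability $1/n$, the empirical distribution function of the $\xi_i+B_i(j)$ is within $cr/2$ of $H(j,\cdot)$ for every $j\le n$. On that event
\[
\Lambda^n_j(Y)\ge\tfrac12cr\sqrt{j/\Theta}\ge\tfrac14c\sqrt\Theta,
\]
which by Lemma \ref{L:total} has probability at most $e^{-n}$. So, except with probability $C/n$, we have $H(j,Y(j))<r/2$ for all these $j$. For $s\in[j,j+1]$ we have $Y(s)\le Y(j)+v$, $H_x\le j^{-1/2}$ and $|H_t|\le1/j$. Hence $H(s,Y(s))\le r$ on $[S,r^{-4}]$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:main}(b)]
We choose a small $\eta$ and then a large $A$, both depending on $v$, and then take $n$ large. Sample the $\xi_i$ independently from
\[
\pi_0=\alpha\delta_0+\alpha'\delta_R+(1-\alpha-\alpha')\delta_n,\qquad R=An^{1/3},\quad\alpha=\eta/R,\quad\alpha'=\eta/\sqrt R .
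\]
Let $T$ be the first time at which $y=R$, and let $B^*=\max_{[0,2R/v]}|B|$. Up to time $2R/v$, particles starting at $n$ contribute $O(e^{-n})$ to each expectation below.

For $t\le T\wedge(2R/v)$ we have $\ell(t)\le\alpha(R+\E B^*)+\alpha'\E B^*+o(1)\le C\eta$, which is at most $v/2$ for small $\eta$. Hence $y'\ge v/2$ on $[0,T]$, and $R/v\le T\le2R/v$. If $\xi=R$, then
\[
X^y(T)-y(T)\le\max\Big\{B(T),\ \max_{s\le T}\big(B(T)-B(s)-\tfrac v2(T-s)\big)\Big\}.
\]
The last maximum is stochastically dominated by an exponential variable of mean $1/v$. So $p_T$ gives mass at least $\alpha'/4$ to $(-\infty,y(T)+2/v]$. If $h(T)>2/v$, then $\pi^n_T$ gives that set no mass. Since $\alpha'\ge cn^{-1/6}$, it remains to prove that $\P(h(T)>2/v)\ge1/10$.

Let $\hat\alpha$ be the fraction of particles starting at $0$. For $t\le T$, we have $|L^y(t)-y(t)|\le B^*$ if $\xi=0$, and $L^y(t)\le B^*$ if $\xi=R$. Therefore $\Delta_t(y)=(\hat\alpha-\alpha)y(t)+\rho_t$, where $\E\rho_t^2\le C\sqrt R/n$. So $\E\int_0^T|\rho_t|\,dt\le CR^{5/4}n^{-1/2}\to0$.

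Let $\sigma_i'$ be the first time at which $\xi_i+B_i\le y+\sqrt R$, and put $J=\frac1n\sum_i(T-\sigma_i')^+$. For a particle starting at $R$, we have $(T-\sigma')^+\le\frac2v(\sqrt R+B^*)$. Thus $\E J\le C\eta$. Fix $\eta$ so that $\P(J>1/4)\le1/100$. As long as $\bar h\le\sqrt R$, equation \eqref{fix} gives
\begin{equation}\label{low}
|h(t)-\Xi(t)|\le\int_0^T|\rho_s|\,ds+J\bar h(t),\qquad\Xi(t)=(\alpha-\hat\alpha)\int_0^ty .
\end{equation}
The standard deviation $\varsigma$ of $\Xi(T)$ has order $\sqrt\eta A^{3/2}$. Fix $A$ so that $\varsigma\ge4/v+2$. Since $n\alpha\to\infty$, the central limit theorem applies to $\hat\alpha$. So with probability at least $1/10$,
\[
\varsigma\le\Xi(T)\le2\varsigma,\qquad J\le\tfrac14,\qquad\int_0^T|\rho_s|\,ds\le1.
\]
On this event \eqref{low} gives $\bar h\le\frac43(\Xi(T)+1)<\sqrt R$, so \eqref{low} holds up to time $T$. Then $h(T)\ge\frac23\Xi(T)-\frac43>2/v$.
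\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fixed}]
Constants depend on $K,v,\pi_0$. Put $\delta=d(\mu,\pi_0)\ge\dL(\mu,\pi_0)$. The random variable to be bounded is at most $1+K\Lambda^n_\infty(Y)+K\ell(\infty)$. So Lemma \ref{L:total} settles the cases $\delta\ge c$ and $r\ge C$, and we may assume that $\delta$ and $r$ are small.

Let $c_0=|y'(\infty)|/2$ and $\gamma_*(t)=y(t)+c_0t$. Then $\gamma_*(t)\le C-c_0t/2$. Hence $\sup(\gamma_*-B)$ and $\zeta=\sup\{t:B(t)\le\gamma_*(t)\}$ have exponential tails. Also $\tau^\gamma(t)\le\zeta$ whenever $\gamma\le\gamma_*$ on $[0,t]$.

With $M^*(t)=\max_{[0,t]}(y-B)$, we have $\E\Lambda^n_t(y)=\E\int_0^{M^*(t)}\mu[0,z]\,dz$. The same formula with $\pi_0$ gives $\Lambda_t(y)$. So these two quantities differ by at most $\delta(1+\E M^*(\infty))$. By Lemma \ref{L:conc}(b) and Chernoff's bound, except with probability $Ce^{-cnr^2}$,
\[
\sup_t|\Delta_t(y)|\le C\delta+r,\qquad\frac1n\sum_i\zeta_i\le\E\zeta+1 .
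\]
As long as $|h'|\le c_0$, \eqref{sub} gives
\[
|h'(t)|\le K|\Delta_t(y)|+K\int_0^t|h'(s)|\,\tfrac1n\#\{i:\zeta_i>s\}\,ds .
\]
By Gr\"onwall's inequality, $|h'|\le\e:=C(\delta+r)<c_0$ for all time.

So $Y$ and $y$ both lie between the curves $\gamma_\pm(t)=y(t)\pm\e t$. Write $F_\mu^\gamma$ for $F^\gamma$ with initial law $\mu$. Lemma \ref{L:dual}(c) gives $F_\mu^{\gamma_-}(s,\gamma_+(s))\le C\e$ for bounded $s$. For large $s$, the concave curve $\gamma_-$ satisfies the hypothesis of Lemma \ref{L:dual}(b), which gives the bound $C\e\sqrt s\,e^{-cs}$. By Lemma \ref{L:dual}(a), $F_\mu^{\gamma_-}-F_\mu^{\gamma_+}\le C\e$ at all times.

Apply Lemma \ref{L:conc}(a) to the two samples $X_i^{\gamma_\pm}(t)$. It shows that the distribution function of $\pi^n_t$ is within $C\e$ of $F_\mu^y(t,\cdot)$, except with probability $Ce^{-cnr^2}$. Finally, conditioning on $W$ in \eqref{dual} shows that $F_\mu^y(t,\cdot)$ and $F^y(t,\cdot)$ are at $d$-distance at most $\delta$.
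\end{proof}

\begin{proof}[Proof of Corollary \ref{C:W}]
Condition on the initial positions and apply Theorem \ref{T:fixed} with $\mu=\pi^n_0$. This gives the claim about $V$, and weak convergence at each fixed time. For $s\le t$,
\[
|X_i(t)-X_i(s)|\le2\max_{s\le u\le t}|B_i(u)-B_i(s)|+v^+(t-s),
\]
and the same bound holds for $X^y$. By the law of large numbers, $\pi^n$ is asymptotically equicontinuous on $[0,T]$, in both $\mathcal W_q$ and $\dL$. It therefore suffices to treat fixed times. The case $s=0$ of the bound shows that $\pi^n_t$ inherits uniform integrability of $q$th moments, in probability, from $\pi^n_0$. This upgrades weak convergence to convergence in $\mathcal W_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:clt}]
Keep $c_0$ and $\zeta$ from the proof of Theorem \ref{T:fixed}, and write $\|\cdot\|$ for the supremum over $t\ge0$. On $\{\|h'\|\le c_0\}$, \eqref{sub} gives $\|X_i-X_i^y\|\le\zeta_i\|h'\|$. The complement has probability at most $Ce^{-cn}$, and there $\|X_i-X_i^y\|\le n\Lambda^n_\infty(Y)+L_i^y(\infty)$. The first estimate now follows from Theorem \ref{T:fixed} and Lemma \ref{L:total}.

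The kernel of $\cK$ is $K\,\P(\tau^y(t)>s)$. It is at most $K\,\P(\zeta>s)$. It is continuous in $t$, because $\P(X^y(t)=y(t))=0$ for $t>0$. So the Neumann series converges on $C[0,\infty]$, and
\begin{equation}\label{res}
(1+\cK)^{-1}f(t)=f(t)+\int_0^t\varrho(s,t)f(s)\,ds,\qquad|\varrho(s,t)|\le C\,\P(\zeta>s).
\end{equation}

Let $0<\e\le c_0$. For $|a|\le c_0$, write $\tau^{(a)}$ for $\tau^\gamma$ with $\gamma(t)=y(t)+at$. The Cameron--Martin formula gives $\frac d{da}\E\tau^{(a)}(t)=-\E[\tau^{(a)}(t)B(t)]$. Split $\tau^{(a)}(t)$ into its increments over the intervals $[k,k+1]\cap[0,t]$. The $k$th increment is determined by time $k+1$ and is at most $(k+1)1_{\{\zeta>k\}}$. So the derivative is bounded by $\sum_k(k+1)^{3/2}\P(\zeta>k)^{1/2}\le C$. Thus $\E[\tau^{(\e)}(t)-\tau^{(-\e)}(t)]\le C\e$, uniformly in $t$.

On $\{\|h'\|\le\e\}$, both $\tau^Y_i$ and $\tau^y_i$ lie between $\tau_i^{(-\e)}$ and $\tau_i^{(\e)}$. By \eqref{sub},
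\[
\Big|L_i^Y(t)-L_i^y(t)-\int_0^th'(s)1_{\{\tau_i^y(t)>s\}}\,ds\Big|\le\e\big(\tau_i^{(\e)}(t)-\tau_i^{(-\e)}(t)\big).
\]
Average over $i$ and use \eqref{fix}. In the notation of Lemma \ref{L:conc}, the remainder $\mathcal R=(1+\cK)h'+K\Delta$ satisfies
\[
\|\mathcal R\|\le K\e\big(D(\tau^y)+D(\tau^{(\e)})+D(\tau^{(-\e)})+C\e\big).
\]
Hence $\P(\|\mathcal R\|>C\e^2)\le Ce^{-cn\e^2}$ for every $\e\le c_0$. We also always have $\|\mathcal R\|\le C(\|h'\|+\|\Delta\|)$. Integrating the tail bound and using \eqref{res} proves the second estimate.

The $L_i^y$ are i.i.d.\ continuous nondecreasing processes with $\E L^y(\infty)^2<\infty$. Such processes obey the central limit theorem in the uniform norm \cite[Example 2.11.16]{VW}. This gives the Gaussian limit.

By \eqref{res}, its variance at $t\in(0,\infty]$ is $K^2\operatorname{Var}\int_0^tw\,dL^y$, where $w(s)=1+\int_s^t\varrho(u,t)\,du$. Choose $s_0\in(0,t)$ with $w\ge\frac12$ on $[s_0,t]$, and condition on the past at time $s_0$. Almost surely $X^y(s_0)>y(s_0)$, and $y'(\infty)<0$. So $\int_{s_0}^tw\,dL^y$ is zero with positive conditional probability. It is also positive with positive conditional probability. The variance is therefore positive.
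\end{proof}

\subsection{Proofs of the lemmas and propositions}

\begin{proof}[Proof of Lemma \ref{L:gauss}]
The function $\mathcal I=\sN'\circ\sN^{-1}$ is concave, so Jensen's inequality gives $H_x\le t^{-1/2}\mathcal I(H)$. Equivalently, $\sN^{-1}(H(t,\cdot))$ is $t^{-1/2}$-Lipschitz, a known property of the heat semigroup; see \cite{BL}. Let $z=\sN^{-1}(\rho)$. We have $|z|\le\sqrt2\lambda$ and $(\log\sN)'(w)\le1+w^-$. Hence $\mathcal I(\rho)\le C\rho\lambda$ and $c\rho\le\sN(z\pm1/\lambda)\le C\rho$. This proves (a) and (b). For (c), condition on $\xi$ and use the corresponding bounds for the tail of a normal variable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:tail}]
Put $g(s)=G(s,\gamma(s))$, so that $g'=\frac12H_x+\gamma'H$. Since $\gamma\le0$, we have $H\le\frac12$ along $\gamma$. Suppose $s\in[u/2,u]$ and $g(s)\ge b$. For large $C_1$, Lemma \ref{L:gauss}(c) gives $H\ge1/u$. Then Lemma \ref{L:gauss}(a) gives $H_x\le CH\sqrt{(\log u)/u}$, and so $g'(s)<0$.

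If $g(u)>b$, it follows that $g>b$ on all of $[u/2,u]$. Then $\gamma(u)\le-bu/16$, and
\[
g(u)\le\E\big(-bu/16-B(u)\big)^+\le\sqrt u\,e^{-b^2u/512}\le b,
\]
a contradiction. So $g(u)\le b$. Now either $H(u,\gamma(u))\le1/u$, or Lemma \ref{L:gauss}(b) gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:layer}]
Since $-y'(s)\ge\ell(s)\ge G(s,y(s))$, Lemma \ref{L:tail} applies with $b=C_1\sqrt{(\log u)/u}$. This is the first claim. By Lemma \ref{L:dual}(b), the quantity in the second claim is at most
\[
4\Phi(s)\sup\{H_x(s,x):x\le y(s)+\Phi(s)\}.
\]
The supremum is always at most $s^{-1/2}$. For large $s$, two applications of Lemma \ref{L:gauss}(a) bound it by $C((\log s)/s)^{3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:recede}]
Put $\Theta=\log S$. Lemma \ref{L:dual}(b) gives $\ell'(t)=\frac12p(t,y(t))\le H_x(t,y(t))$.

\emph{Step 1: there is a $t_1\in(0,S]$ such that}
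\begin{equation}\label{window}
\ell(t_1)\sqrt{t_1}\le C\sqrt\Theta,\qquad\ell(S)-\ell(t_1)\le S^{-2}.
\end{equation}
Let $t_0$ be the first time at which $t\,y'(t)^2=C_4\Theta$, where $C_4$ is a large constant. If $t_0\ge S$, take $t_1=S$ and use $\ell\le|y'|$. Otherwise put $b=|y'(t_0)|$ and $t_1=\min(2t_0,S)$.

For $t\ge2t_0$ we have $y(t)\le-bt/2$. Hence $\ell'(t)\le t^{-1/2}e^{-b^2t/8}\le t^{-1/2}S^{-C_4/4}$, which gives the second bound.

On $[t_0,t_1]$, the function $g(t)=G(t,y(t))$ satisfies $\ell'+g'\le\frac32H_x-bH$. By Lemma \ref{L:gauss}(a), the right side is at most $0$ if $H\ge1/S$, and at most $b/S$ otherwise. Since $0\le g\le\ell\le|y'|$, we get $\ell(t_1)\le\ell(t_0)+g(t_0)+b\le3b$. This gives the first bound.

\emph{Step 2: the choice of $\phi$.} Let $k=\frac12C_2\Theta^{2/3}$, and define
\[
\phi(t)=\e\exp\Big(k\,\frac{\ell(t\wedge t_1)}{\ell(t_1)}+k\,\frac{t\wedge t_1}{t_1}\Big)\in[\e,Q(S)\e].
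\]
Put $A(s)=(\int_0^s\phi^2)^{1/2}$, $\tilde A=A+\e/S$ and $\beta=6\sqrt\Theta$. For large $S_0$ we have $\beta\tilde A\le1$ and $A\le\e S$ on $[0,S]$.

The martingale $M$ in \eqref{CM} is a Brownian motion run with the clock $A^2$. Divide the range of $\tilde A$ into $O(\Theta)$ dyadic blocks. This shows that the event $\{M(s)>\beta\tilde A(s)\text{ for some }s\le S\}$ has probability at most $C\Theta e^{-\beta^2/8}\le S^{-4}$. By H\"older's and Doob's inequalities, its contribution to the last expression in \eqref{CM} is at most
\[
\|L^y(S)\|_{L^4}\,\big\|\max_{[0,S]}|\cE-1|\big\|_{L^4}\,S^{-2}\le C\sqrt S\,A(S)\,S^{-2}\le C\e S^{-1/2}.
\]
Off that event, $\cE-1\le2\beta\tilde A$. With \eqref{window} and $\ell(\infty)\le\sqrt2$, we obtain, for large $S_0$,
\[
\Lambda_t(y+\Phi)-\Lambda_t(y)\le2\beta\int_0^{t\wedge t_1}A\,d\ell+\frac\e8 .
\]
The definition of $\phi$ gives $A(s)\le\phi(s)\sqrt{t_1/k}$ for $s\le t_1$. It also gives $\int_0^{t\wedge t_1}\phi\,d\ell\le\phi(t)\ell(t_1)/k$. By \eqref{window}, the first term on the right is at most $C\Theta k^{-3/2}\phi(t)$. This is at most $\phi(t)/8$ when $C_2$ is large.
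\end{proof}

\begin{proof}[Proof of Proposition \ref{P:advance}]
Constants depend on $v$. Put $t_2=t_*\wedge S$. We work as long as $\bar h\le1$; the final bound shows that this lasts until $t_2$. Then $L_i^Y(t)=L_i^y(t)=0$ unless $\sigma_i\le t$. Therefore
\begin{equation}\label{crude}
|h'(t)|\le\e+m(t)\bar h(t).
\end{equation}
For a small $c_1\le1$, let
\[
t_0=t_2\wedge\inf\{t:m(t)\ge c_1y'(t)^2/\Theta\},\qquad t_1=t_2\wedge\inf\{t:m(t)\ge y'(t)^2\}.
\]

\emph{Step 1: $\bar h(t)\le2\e t$ for $t\le t_0$.} In this phase the feedback damps errors. Let $t<t_0$. By \eqref{crude}, $|h'(t)|\le2m(t)\le y'(t)/2$. So both concave curves $\gamma\in\{y,Y\}$ have slope at least $y'(t)/2$ on $[0,t]$. If $L_i^\gamma(t)>0$, then $\tau=\tau_i^\gamma(t)$ maximizes $\gamma-B_i$ on $[0,t]$. Hence $B_i(t)-B_i(\tau)\ge\frac12y'(t)(t-\tau)$. By \eqref{good} and the choice of $c_1$,
\[
t-\tau\le C\Theta/y'(t)^2\le1/(2m(t)).
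\]
Suppose that $h(t)=\bar h(t)$. If $L_i^y(t)>0$, then \eqref{sub} and \eqref{crude} give
\[
L_i^Y(t)-L_i^y(t)\ge h(\tau_i^y(t))\ge\bar h(t)-\frac{\e+m(t)\bar h(t)}{2m(t)}\ge-\frac\e{2m(t)}.
\]
There are at most $nm(t)$ such indices, and for all others the left side is nonnegative. So $h'(t)\le3\e/2$. If $h(t)=-\bar h(t)$, the other half of \eqref{sub} gives $h'(t)\ge-3\e/2$ in the same way. Thus, for any $\eta>0$, there is no first time at which $|h(t)|$ reaches $2\e t+\eta$. This proves Step 1.

By \eqref{crude} and Gr\"onwall's inequality, it remains to prove that $\int_{t_0}^{t_2}m\le C\log\Theta$. The term $1/S$ in $m$ contributes at most $1$.

\emph{Step 2: a momentum balance.} Let $Z=X^y-y$. Fix $t<t'\le t_2$, and put $\theta=\sigma\vee t$ and $x=(t'-\theta)^+$. Then $\int_t^{t'}\P(\sigma\le s)\,ds=\E x$. On $\{\sigma\le t'\}$,
\[
L^y(t')-L^y(\theta)\ge\max_{\theta\le s\le t'}\big(y(s)-y(\theta)-B(s)+B(\theta)\big)-Z(\theta).
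\]
Given the past at time $\theta$, the maximum has mean at least $y'(t')x$, and also at least $\sqrt x/2$. On the other hand, $\ell(t')-\ell(t)=y'(t)-y'(t')\le y'(t)$. So, for each event $E\subset\{\sigma\le t'\}$ determined by time $\theta$,
\begin{equation}\label{balance}
\E\big[\max\{y'(t')x,\sqrt x/2\}-Z(\theta);\,E\big]\le y'(t).
\end{equation}
We have $Z(\sigma)\le1$. On $\{\sigma\le t\}$, the process $Z$ is a reflected Brownian motion with drift at most $-y'(t)$ during $[\sigma,t]$. So its conditional mean at time $t$, given the past at $\sigma$, is at most $1+1/(2y'(t))$.

\emph{Step 3: the interval $[t_0,t_1)$.} Here $y'(t)^2>m(t)\ge c_1y'(t_0)^2/\Theta$. So this interval splits into $O(\log\Theta)$ pieces, on each of which $y'$ falls by at most a half. Let $[t,t']$ lie in one piece. Then \eqref{balance} with $E=\{\sigma\le t'\}$ gives
\[
\tfrac12y'(t)\,\E x\le y'(t)+m(t')\Big(1+\frac1{2y'(t)}\Big)\le Cy'(t),
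\]
because $m(t')\le y'(t)^2$. Each piece thus contributes $O(1)$.

\emph{Step 4: the interval $[t_1,t_2]$.} Assume $t_1<t_2$. Take $t=t_1$ and $t'=t_2$, and put $w=y'(t_1)$. By the definition of $t_1$, we have $m(t_1)\ge w^2$ and $\P(\sigma<t_1)\le w^2$.

We claim that $t_2-t_1\le C/w^2$. This is clear if $1/S\ge w^2/2$. Otherwise $\P(\sigma\le t_1)\ge w^2/2$, and \eqref{balance} with $E=\{\sigma\le t_1\}$ gives $\frac12\sqrt{t_2-t_1}\le C/w$. This proves the claim, and hence $\E[x;\sigma<t_1]\le C$.

Next take $E=\{\sigma\ge t_1,\,x\ge16\}$, on which $Z(\theta)\le1\le\sqrt x/4$. Then \eqref{balance} gives $\E[\sqrt x;E]\le4w$. So $\E[x;E]\le4w\sqrt{t_2-t_1}\le C$. The remaining part of $\E x$ is at most $16$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:close}]
First let $t\le r^{-4}$. Let $\gamma_-$ equal $y-\Phi$ on $[0,T]$ and $-\infty$ afterwards. Let $\gamma_+$ equal $y+\Phi$ before $T$ and the $r$-quantile of $H(s,\cdot)$ after $T$. At $T$, give $\gamma_+$ the larger of these two values. On $E$, both $y$ and $Y$ lie between $\gamma_-$ and $\gamma_+$ up to time $t$. Since $F^{\gamma_-}\le H$, Lemma \ref{L:dual}(a) gives $F^{\gamma_-}(t,\cdot)-F^{\gamma_+}(t,\cdot)\le r$. As $X_i^{\gamma_-}(t)\le X_i(t)\le X_i^{\gamma_+}(t)$, Lemma \ref{L:conc}(a) finishes this case.

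Now let $t\ge r^{-4}$. By Lemma \ref{L:total}, except with probability $e^{-n}$, the fraction of particles with $L_i(t)>1/r$ is at most $(v^++3)r$. Also $H(t,x)-H(t,x-1/r)\le1/(r\sqrt t)\le r$. Apply Lemma \ref{L:conc}(a) to the variables $\xi_i+B_i(t)$. It shows that the distribution function of $\pi^n_t$ is within $C(1+v^+)r$ of $H(t,\cdot)$, except with probability $Ce^{-cnr^2}$. The same holds for $p_t$, by the bound on $\ell(\infty)$.
\end{proof}

\section{Existence and uniqueness for the free boundary problem}

\begin{proof}[Proof of Theorem \ref{T:fbp}]
\emph{Existence.} Let $y$ solve \eqref{fix}, and put $F=F^y$. Since $\ell(t)-\ell(s)\le\sqrt{t-s}+v^+(t-s)$, the function $y'$ is locally $\frac12$-H\"older. By \eqref{dual} and the strong Markov property, $F$ solves the heat equation for $t>0$ and $x>y(t)$. By Lemma \ref{L:dual}(c), it vanishes continuously on the boundary for $t>0$. So $f(t,z)=F(t,y(t)+z)$ satisfies
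\[
f_t=\tfrac12f_{zz}+y'(t)f_z,\qquad f(t,0)=0.
\]
We use local Schauder regularity \cite[Chapter IV]{LSU}. If the drift has parabolic H\"older regularity of noninteger order $a>0$, then such a solution has regularity of order $a+2$ up to $z=0$, locally in $t>0$. In particular, $p=F_x$ is continuous up to the boundary.

For $\varphi\in C_c^\infty(\mathbb R)$, It\^o's formula gives
\[
d\,\E\varphi(X^y(t))=\tfrac12\E\varphi''(X^y(t))\,dt+\varphi'(y(t))\,d\ell(t).
\]
Differentiating $\E\varphi(X^y(t))=-\int\varphi'F\,dx$ and integrating by parts gives the same identity, with $\frac12p(t,y(t))\,dt$ in place of $d\ell(t)$. Hence $\ell'=\frac12p(t,y(t))$, which is the equation for $y''$.

It follows that $y''=-\frac K2f_z(t,0)$, so each application of the Schauder estimate improves the regularity of the drift. Thus $y$ and $f$ are smooth for $t>0$. The equation for $f$ at $z=0$ is the boundary condition in \eqref{fbp}. The initial condition holds because $X^y$ has continuous paths.

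\emph{Uniqueness.} Let $(\tilde p,\tilde y)$ be a classical solution, and put $\tilde F(t,x)=\int_{\tilde y(t)}^x\tilde p(t,z)\,dz$. By the boundary condition, $\tilde F$ is a bounded solution of the heat equation that vanishes on $\tilde y$. Apply It\^o's formula to $\tilde F(t-u,x+W(u))$, stopped on the boundary, and let $u\uparrow t$. Almost surely $x+W(t)$ is not an atom of $\pi_0$, so the weak convergence at time $0$ identifies the limit. By \eqref{dual}, $\tilde F=F^{\tilde y}$. The computation above then gives $\frac d{dt}\Lambda_t(\tilde y)=\frac12\tilde p(t,\tilde y(t))$. So $\tilde y$ solves \eqref{fix}, and $(\tilde p,\tilde y)=(p,y)$.

\emph{The terminal velocity.} By Lemma \ref{L:total}, $y'$ decreases to a finite limit. If that limit were nonnegative, then $y\ge0$. This would give $\ell(t)\ge\E(-\xi-B(t))^+\to\infty$, contradicting the same lemma.
\end{proof}

\end{document}
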